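\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\PP{\mathbf{P}}
\newcommand\g{\mathfrak{g}}
\newcommand\HH{\mathcal{H}}
\newcommand\FS{_{\mathrm{FS}}}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{A symplectic Kempf--Ness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a singular symplectic quotient of a projective manifold is
homeomorphic to the corresponding GIT quotient, equipped with a
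Fubini--Study form, by a map that is a symplectomorphism on every
stratum. More generally, the stratified symplectic type of a compact
K\"ahler quotient is determined by its stratified complex structure and
the cohomology class of its reduced form. The proof rests on a Moser
theorem for K\"ahler forms whose potentials are only continuous across
the strata.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a projective manifold with a linear action of a compact Lie
group $G$ and moment map $\Phi$. The theorem of Kempf, Ness and Kirwan
\cite{kempf-ness,kirwan,ness} identifies the symplectic quotient
$X=\Phi^{-1}(0)/G$ with the quotient of geometric invariant theory,
which the invariants embed in a projective space. Thus $X$ has two
symplectic structures: the reduced form and a multiple of the
Fubini--Study form. When $G$ acts freely on $\Phi^{-1}(0)$, they are
isomorphic by Moser's theorem \cite{moser}.

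In general $X$ is stratified by symplectic manifolds
\cite{sjamaar-lerman}, and the two structures look quite different. For
the quotient of $\C$ by the $k$th roots of unity, the reduced form in
the coordinate $w=z^k$ is a multiple of
$\abs{w}^{2/k-2}\,dw\wedge d\bar w$. Moser's vector field is then the
gradient of a function that is only continuous across the strata. Its
trajectories can run into smaller strata, and the flows on different
strata have no evident reason to fit together. Sjamaar
\cite{sjamaar;derham} showed that the reduced form nevertheless has a
class in $H^2(X,\R)$. He also pointed out that his construction seems to
depend on the presentation of $X$ as a quotient.

We prove that the symplectic structure itself does not depend on the
presentation. By an \emph{isomorphism} we mean a homeomorphism that maps
each stratum symplectomorphically onto a stratum. The reduced structure
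on a projective quotient is isomorphic to the Fubini--Study structure
(Theorem \ref{theorem;projective}), and on a linear quotient it is
isomorphic to the Euclidean structure of the variety of invariants
(Theorem \ref{theorem;linear}). Two compact K\"ahler quotients with the
same stratified complex structure and the same class in $H^2(X,\R)$ are
isomorphic (Theorem \ref{theorem;kahler}). No condition is imposed on the
group or on the singularities. It follows that every symplectic
quotient, K\"ahler or not, is locally isomorphic to a subvariety of
$\C^N$ with its standard form. So reduced spaces are locally singular
symplectic spaces of the kind furnished by complex subvarieties; compare
Gromov's problem of defining such spaces \cite{gromov,mj-sen}.

The comparison of complex structures was carried out in
\cite{heinzner-loose,sjamaar;slices}, and continuous potentials for the
reduced form were constructed in \cite{hhl}. Smooth normal forms near
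stratified subspaces of a symplectic manifold are given in \cite{ktz}.
Isomorphisms that preserve the smooth functions are much scarcer than
ours; see \cite{hss} and Example \ref{example;sharp}.

Our results follow from a Moser theorem for stratified K\"ahler forms
(Theorem \ref{theorem;moser}). For smooth potentials one can combine
Moser's method with Verdier's rugose vector fields \cite{verdier}, as we
do in the appendix. The main task is to reach continuous potentials. For
this we build a potential that alternates between two given ones on
infinitely many layers around a stratum, and remove either the even or
the odd layers. The infinite repetition is in the spirit of Mazur
\cite{mazur} and of the uniqueness theorem of Eliashberg and Gromov for
Stein manifolds \cite{eliashberg-gromov}. The layers are made with
Richberg's patching technique \cite{richberg}.

\section{Review}\label{section;review}

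Complex spaces are reduced, second countable and finite-dimensional. A
\emph{chart} is a holomorphic embedding $z$ of an open subset as a closed
analytic subset of an open set in $\C^N$. A function is \emph{smooth},
or \emph{psh} (plurisubharmonic), if near each point it is the
restriction of such a function in a chart. It is \emph{strictly psh} if
near each point it stays psh after subtracting $m\abs{z}^2$ for some
$m>0$. These notions are independent of the chart. We use the following
extension theorem \cite[Th\'eor\`eme 1.7]{demailly}: on a normal space,
a continuous function that is psh off a nowhere dense analytic subset is
psh. We put $d^cu=-(4\pi)^{-1}du\circ J$, so that the Fubini--Study form
is $\omega\FS=dd^c\log\sum\abs{z_j}^2$ and the Euclidean form is
$\pi\,dd^c\abs{z}^2$.

A \emph{stratification} of a complex space $X$ will mean a Whitney
stratification by connected complex submanifolds $X_a$ with analytic
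closures. Let $X^k$ be the union of the strata of complex dimension
$\le k$. By a theorem of Teissier \cite{teissier}, Verdier's condition
(w) holds: in a chart around a point $y_0$ of a stratum $T$ there is a
constant $C$ such that
\begin{equation}\label{equation;w}
\dist(\xi,T_xS)\le C\abs{\xi}\,\abs{x-y}
\end{equation}
for all strata $S$, all $x\in S$ and $y\in T$ near $y_0$, and all
$\xi\in T_yT$.

Let $(M,\omega)$ be either a compact connected K\"ahler manifold or a
Hermitian vector space. Let the compact group $G$ act holomorphically
with equivariant moment map $\Phi$, where $d\Phi^\xi=i(\xi_M)\omega$. In
the second case the action is unitary and $\Phi$ is quadratic. Put
$Z=\Phi^{-1}(0)$ and $X=Z/G$. The connected components $X_a$ of the orbit
type subsets of $X$ carry symplectic forms $\omega_a$, which pull back to
the restriction of $\omega$ on their preimages $Z_a\subset Z$
\cite{sjamaar-lerman}. We need the following facts from
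\cite{heinzner-loose,sjamaar;slices}.
\begin{enumerate}
\item $X$ is a normal complex space, and the orbit map $Z\to X$ extends
to an invariant holomorphic map $q$ on a neighbourhood of $Z$. Invariant
holomorphic functions near an orbit in $Z$ descend to holomorphic
functions on $X$.
\item The $X_a$ are complex submanifolds with analytic closures. For
$z\in Z_a$ we have $T_zZ_a=\g\cdot z\oplus E_z$, where $E_z$ is a complex
subspace that $dq$ maps isomorphically onto $T_{q(z)}X_a$.
\item Near a point of $X_a$, the partitioned space $X$ is biholomorphic
to a product of an open subset of $X_a$ with a fixed germ.
\end{enumerate}
Whitney's conditions hold at a generic point of each $X_a$, so by (3)
they hold everywhere (cf.\ \cite{mayrand}). Thus the $X_a$ form a
stratification in our sense.

\section{Potentials on a symplectic quotient}\label{section;potentials}

Let $X$ be a stratified complex space. Call a function on $X$
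\emph{stratified} if it is continuous and its restriction to each
stratum is smooth. A \emph{stratified K\"ahler form} is a family
$\omega=(\omega_a)$ of forms on the strata with the following property.
There are an open cover $\{U_i\}$ and strictly psh stratified functions
$\rho_i$ on $U_i$ such that $\omega_a=dd^c\rho_i$ on $X_a\cap U_i$, and
each $\rho_i-\rho_j$ is locally the real part of a holomorphic function
$h_{ij}$. After refining the cover, the \v Cech coboundary of
$(4\pi)^{-1}\Im h_{ij}$ is locally constant and defines a class
$[\omega]\in H^2(X,\R)$.

Given $\omega$, let $\HH=\HH(X)$ be the convex set of stratified
functions $u$ for which every $\rho_i+u$ is strictly psh. For $u\in\HH$
put $\omega_u=\omega+dd^cu$, computed stratum by stratum. We call $u$
\emph{regular} near a point if $\rho_i+u$ is smooth there in the sense of
Section \ref{section;review}. Potentials that come from reduction are
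usually not regular.

\begin{lemma}\label{lemma;reduced}
Let $X=Z/G$ be as in Section \ref{section;review}. Let $\rho$ be a smooth
invariant function on an invariant open set $U\subset M$ such that
$dd^c\rho=\omega$, and such that $i(\xi_M)d^c\rho=0$ on $Z\cap U$ for all
$\xi\in\g$. Then the induced function $\bar\rho$ on $(Z\cap U)/G$ is
stratified and strictly psh, and $dd^c\bar\rho=\omega_a$ on each stratum.
\end{lemma}

\begin{proof}
Clearly $\bar\rho$ is stratified. The forms $q^*d^c\bar\rho$ and
$d^c\rho$ agree on $Z_a$: both vanish on $\g\cdot z$, and they agree on
$E_z$ because $dq$ is complex linear. Applying $d$ gives
$dd^c\bar\rho=\omega_a$.

Let $h$ be a chart around $q(z)$. Near $z$ we have
$dd^c\abs{h\circ q}^2\le C\omega$ for some $C>0$. Restricting to the
spaces $E_{z'}$ for $z'\in Z$ near $z$, we get
$dd^c\abs{h}^2\le C\omega_a$ near $q(z)$. So
$\bar\rho-C^{-1}\abs{h}^2$ is continuous, and psh on the open dense
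stratum. It is psh by the extension theorem.
\end{proof}

Such a function $\rho$ exists near every orbit $Gz\subset Z$ (cf.\
\cite{hhl}). Indeed, the orbit is isotropic, so near it $\omega$ has an
invariant primitive $\beta$ whose pullback to the orbit is $0$. Then
$i(\xi_M)\beta=-\Phi^\xi$. The orbit is also totally real and therefore
has small Stein neighbourhoods. Solving $\bar\partial f=\beta^{0,1}$
gives $\beta=d^c\rho+dg$, and by averaging we make $\rho$ and $g$
invariant.

If $\rho'$ is a second such function, the closed invariant form
$d^c(\rho-\rho')$ pulls back to $0$ on the orbit. So near the orbit it is
the differential of an invariant function, and $\rho-\rho'$ is the real
part of an invariant holomorphic function. Hence the reduced form is a
stratified K\"ahler form. Moreover the forms $d^c\rho$ induce local
primitives of it in the de Rham complex of \cite{sjamaar;derham}, and on
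overlaps these differ by $d$ of $(4\pi)^{-1}\Im h_{ij}$. Therefore
$[\omega]$ is the class defined in that paper.

\section{Patching}\label{section;patching}

In this section $X$ is any stratified complex space of dimension $n$ with
a stratified K\"ahler form. We fix a metric that induces its topology.

Let $L\subset X$ be compact. Choose finitely many charts $z_l$ with
domains $V_l$, on each of which one of the potentials, say $\rho_l$, is
defined. Choose open sets $V_l'\Subset V_l$ that cover $L$. We say that a
function $u$ has \emph{margin} $m$ if, for every $l$, the function
$\rho_l+u-m\abs{z_l}^2$ is psh on the part of $V_l'$ where $u$ is
defined. Every $u\in\HH$ has a positive margin. Adding $\delta g$, where
$g$ is a fixed smooth function, lowers the margin by at most a constant
times $\abs{\delta}$.

Fix a smooth even convex function $\theta$ with $\theta(s)=\abs{s}$ for
$\abs{s}\ge1$. The regularized maximum
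$\mu(x,y)=\frac12\bigl(x+y+\theta(x-y)\bigr)$ is convex and nondecreasing
in each variable, and $\mu(x+c,y+c)=\mu(x,y)+c$. It lies between
$\max(x,y)$ and $\max(x,y)+1$ and equals $\max(x,y)$ if
$\abs{x-y}\ge1$. Put $\mu_\delta(x,y)=\delta\mu(x/\delta,y/\delta)$ and
$\mu_\delta(x,-\infty)=x$. If $u$ and $w$ have margin $m$, then so does
$\mu_\delta(u,w)$.

Let $a\colon X\to[-2,2]$ be smooth and let $u\in\HH$. Let $w$ be a
stratified function on a neighbourhood of $\supp(a+2)$ with
$\abs{w-u}\le\delta$. Define
$$
P_a(u,w)=\mu_\delta(u,w+\delta a)-\delta\mu(0,a)
$$
on this neighbourhood, and $P_a(u,w)=u$ elsewhere.

\begin{lemma}\label{lemma;patch}
\begin{enumerate}
\item $P_a(u,w)$ lies between $u$ and $w$. It equals $u$ where $a=-2$ and
$w$ where $a=2$.
\item $P_a(u,w)$ is stratified, and it is regular wherever $u$ and $w$
both are.
\item If $u$ and $w$ have margin $m$, then $P_a(u,w)$ has margin
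$m-C\delta$, where $C$ depends only on $a$ and the charts. In particular
$P_a(u,w)\in\HH$ if $C\delta<m$ and $P_a(u,w)=u$ outside $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=(w-u)/\delta\in[-1,1]$ we have
$P_a(u,w)=u+\delta\bigl(\mu(0,a+s)-\mu(0,a)\bigr)$. Since
$0\le\partial\mu/\partial y\le1$, this gives (1). Item (2) follows from
$\rho_l+P_a(u,w)=P_a(\rho_l+u,\rho_l+w)$. Item (3) holds because $a$ and
$\mu(0,a)$ are fixed smooth functions.
\end{proof}

The first application breaks a small change of potential into a bounded
number of changes, each supported in a disjoint union of small sets.

\begin{lemma}\label{lemma;fragment}
Given $L$, $m>0$ and $r>0$, there is $\delta>0$ with the following
property. Let $u,w\in\HH$ have margin $m$, and suppose that
$\abs{w-u}\le\delta$ and $\supp(w-u)\subset L$. Then there are
$u=u^0,u^1,\dots,u^{2n+1}=w$ in $\HH$ such that $u^i-u^{i-1}$ has compact
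support in $B_i\cap\supp(w-u)$, where $B_i$ is a finite disjoint union of
open sets of diameter less than $r$.
\end{lemma}

\begin{proof}
Since $X$ has covering dimension at most $2n$, we can cover $L$ by $2n+1$
such sets $B_i$. (Take a fine triangulation and group the open
barycentric stars by dimension.) Choose $a_i$ with $\supp(a_i+2)$ compact
in $B_i$, such that the sets $\{a_i=2\}$ cover $L$. Put
$u^i=P_{a_i}(u^{i-1},w)$. By Lemma \ref{lemma;patch}(1) the inequality
$\abs{w-u^i}\le\delta$ persists, and $u^i=w$ wherever $u^{i-1}=w$ or
$a_i=2$. So $u^{2n+1}=w$. The total loss of margin is at most a constant
times $\delta$.
\end{proof}

The next lemma says that the germ of a potential along an analytic set
can be replaced by any other germ with the same values on that set.

\begin{lemma}\label{lemma;glue}
Let $N\subset X$ be open, $S$ a closed analytic subset of $N$, and
$K\subset S$ compact. Let $u\in\HH$ and $w\in\HH(N)$ agree on $S$. For
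every $\eta>0$ there is $v\in\HH$ such that
\begin{enumerate}
\item $v-u$ has compact support in $N$ and vanishes on $S$, and
$\abs{v-u}\le\eta$;
\item $v=w$ near $K$;
\item if $u=w$ near a point of $S$, then $v=w$ near that point, and if
$u$ and $w$ are regular near a point of $S$, then so is $v$.
\end{enumerate}
If $N\subset L$ and $u$, $w$ have margin $m$, we can arrange that $v$ has
margin $m-\eta$.
\end{lemma}

\begin{proof}
By (3) we may cut $K$ into finitely many compact pieces and treat them in
succession. So assume that $K\subset N'\Subset N$, with $N'$ open, and
that near $\bar N'$ the set $S$ is the zero set of a holomorphic map $f$
with $\abs{f}\le1$. If $L$ is not given, take $L=\bar N'$ and let $m>0$
be a margin for $u$ and $w$ on $N'$.

Let $\kappa>0$. The set $E=\{x\in\bar N'\mid\abs{w-u}\ge\kappa\}$ is
compact and disjoint from $S$. Choose $\varepsilon>0$ such that
$\varepsilon\log\abs{f}>-\kappa$ on $E$, and put
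$$
u'=u+3\kappa+\varepsilon\log\abs{f},\qquad
\tilde w=\begin{cases}
\mu_\kappa(w,u')&\text{on }N'\setminus E,\\
u'&\text{on }N'\cap E.
\end{cases}
$$
Where $\abs{w-u}=\kappa$ we have $u'>w+\kappa$, so the two formulas agree
near such points. Near $S$ we have $\tilde w=w$, because $u'$ tends to
$-\infty$ there. Thus $\tilde w$ is stratified and has margin $m$, and
$u-\kappa\le\tilde w\le u+4\kappa$.

Fix $a$, independently of $\kappa$, with $a=2$ near $K$ and $\supp(a+2)$
compact in $N'$. Put $\delta=4\kappa$ and $v=P_a(u,\tilde w)$. Near
$S\cap N'$ this equals $P_a(u,w)$. For small $\kappa$ all the assertions
follow from Lemma \ref{lemma;patch}.
\end{proof}

\begin{lemma}\label{lemma;smooth}
Let $O\subset X$ be an open set disjoint from $X^{k-1}$ and put
$S=O\cap X^k$. Let $K\subset O$ be compact and let $u\in\HH$. There is
$v\in\HH$, regular near $K$, such that $v-u$ has compact support in $O$
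and vanishes on $S$.
\end{lemma}

\begin{proof}
The set $S$ is a closed complex submanifold of $O$. Near a point of $S$
take a chart $(z',z'')$ in which $S=\{z''=0\}$, and a local potential
$\rho$. Define $w$ by
$$
\rho+w=(\rho+u)(z',0)+\abs{z''}^2.
$$
Then $w$ is regular, $\rho+w$ is strictly psh, and $w=u$ on $S$. Applying
Lemma \ref{lemma;glue} in finitely many such charts, we obtain $v^0$
with the required properties, except that it is only known to be regular
near $K\cap S$.

The points of $K$ near which $v^0$ is not regular form a compact subset
$K'$ of $O\setminus S$. Cover $K'$ by finitely many open sets
$N_j'\Subset N_j\Subset O\setminus S$, where $N_j$ has a chart $z$ in
which $\rho+v^0-m\abs{z}^2$ extends to an ambient psh function $\phi$ for
some $m>0$. The mollifications $\phi_\varepsilon$ decrease to $\phi$, and
by Dini's theorem they converge uniformly on $\bar N_j'$. Define $w_j$ on
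$N_j'$ by $\rho+w_j=\phi_\varepsilon+m\abs{z}^2$. These functions are
regular and have a positive margin independent of $\varepsilon$, and
$\abs{w_j-v^0}\le\delta/2$ for small $\varepsilon$.

Choose $a_j$ with $\supp(a_j+2)$ compact in $N_j'$, such that the
interiors of the sets $\{a_j=2\}$ cover $K'$. Put
$v^j=P_{a_j}(v^{j-1},w_j)$. By Lemma \ref{lemma;patch}(1) each $v^j$ is
within $\delta/2$ of $v^0$, so the next step is defined. For small
$\delta$ the last $v^j$ is the desired function.
\end{proof}

\section{The Moser theorem}\label{section;moser}

An \emph{isotopy} of a stratified space is a continuous family $F_t$,
$0\le t\le1$, of homeomorphisms that map each stratum to itself, with
$F_0$ the identity. Let $O\subset X$ be open and let $u,w\in\HH$. We
write $u\sim_Ow$ if there is an isotopy, equal to the identity outside a
compact subset of $O$, such that $F_1$ is an isomorphism from
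$(X,\omega_u)$ to $(X,\omega_w)$. This is an equivalence relation. The
proof of the following statement occupies Section
\ref{section;induction}.

\begin{proposition}\label{proposition;local}
Let $u_0,u_1\in\HH$. If $u_1-u_0$ is locally constant outside a compact
subset of $O$, then $u_0\sim_Ou_1$.
\end{proposition}

Taking $O=X$ we get the compact Moser theorem.

\begin{theorem}\label{theorem;moser}
Let $X$ be a compact stratified complex space with a stratified K\"ahler
form $\omega$. For every $u\in\HH$ there is an isomorphism
$(X,\omega)\to(X,\omega+dd^cu)$ that is isotopic to the identity.
\end{theorem}

There is also an affine version, in which the two potentials may grow at
quite different rates. Its proof shows the layer argument in its simplest
form.

\begin{theorem}\label{theorem;affine}
Let $X$ be a stratified closed analytic subset of $\C^N$. Let $\rho_0$
and $\rho_1$ be strictly psh stratified functions on $X$ such that
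$\rho_i/\log\abs{z}\to\infty$ as $\abs{z}\to\infty$. Then there is an
isomorphism $(X,dd^c\rho_0)\to(X,dd^c\rho_1)$ that is isotopic to the
identity.
\end{theorem}

\begin{proof}
Put $\ell=\log(1+\abs{z}^2)$. Let $v$ be a strictly psh stratified
function, let $R>0$, and let $i\in\{0,1\}$. We claim that there is a
strictly psh stratified function $v'$ that equals $v$ on $\{\ell\le R\}$
and equals $\rho_i$ plus a constant outside a compact set. For large $A$,
the function $\mu\bigl(v,A(\ell-R-1)\bigr)$ equals $v$ on
$\{\ell\le R\}$ and equals $A(\ell-R-1)$ on $\{R+2\le\ell\le R+3\}$.
Continue it by $A(\ell-R-1)$ on $\{\ell\ge R+2\}$ and call the result
$v''$. Then $v'=\mu(v'',\rho_i-B)$ will do for large $B$.

Read the index of $\rho_j$ modulo $2$. Starting from $v_0=\rho_0$, the
claim yields functions $v_j$ and numbers $R_j>0$ with $R_{j+1}>R_j+2$
such that
$$
v_j-\rho_j\text{ is constant on }\{\ell\ge R_j-1\},\qquad
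v_{j+1}=v_j\text{ on }\{\ell\le R_j+1\}.
$$
Let $v=\lim v_j$ and $O_j=\{R_j<\ell<R_{j+2}\}$. The difference
$v_{j+2}-v_j$ is locally constant outside a compact subset of $O_j$. So
Proposition \ref{proposition;local} gives an isotopy supported in $O_j$
that carries $dd^cv_j$ to $dd^cv_{j+2}$. On $O_j$ these two forms are
$dd^c\rho_j$ and $dd^cv$.

The $O_j$ with $j$ even are disjoint and locally finite, so the
corresponding isotopies combine to one that carries $dd^cv_0$ to
$dd^cv$. Those with $j$ odd likewise carry $dd^cv_1$ to $dd^cv$. Finally,
$v_1-\rho_1$ is constant outside a compact set, so the proposition
applies to $v_1$ and $\rho_1$.
\end{proof}

\section{Induction over the strata}\label{section;induction}

We now prove Proposition \ref{proposition;local}. We will use the
following special case, which is proved in Appendix
\ref{section;rugose}.

\begin{lemma}\label{lemma;regular}
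Let $f$ be a smooth function on $X$ that is locally constant outside a
compact subset $K$ of $O$. If $v$ and $v+f$ are in $\HH$ and $v$ is
regular near $K$, then $v\sim_Ov+f$.
\end{lemma}

Let $(\mathrm P_k)$ be the assertion of the proposition for all open sets
$O$ disjoint from $X^{k-1}$. We want $(\mathrm P_0)$. In
$(\mathrm P_{n+1})$ the set $O$ is empty and
$\omega_{u_0}=\omega_{u_1}$, so that assertion is true. For the rest of
this section we assume $(\mathrm P_{k+1})$ and deduce $(\mathrm P_k)$.
First we observe that the inductive hypothesis implies an estimate.

\begin{lemma}\label{lemma;control}
Given $L$, $m>0$ and $r>0$, there is $\delta>0$ with the following
property. Let $O'\subset L\setminus X^k$ be open. Let $u,w\in\HH$ have
margin $m$, and suppose that $\abs{w-u}\le\delta$ and that $w-u$ has
compact support in $O'$. Then $u\sim_{O'}w$ by an isotopy that moves
every point by at most $r$.
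\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma;fragment} with $r/(2n+1)$ in place of $r$. Pass
from $u^{i-1}$ to $u^i$ by making the change in one of the small open
sets $b$ of $B_i$ at a time. By $(\mathrm P_{k+1})$ each change is
realized by an isotopy supported in $b\cap O'$, which maps $b$ to itself.
Since the sets $b$ are disjoint, the passage from $u^{i-1}$ to $u^i$
moves points by at most $r/(2n+1)$.
\end{proof}

Let $O$ be disjoint from $X^{k-1}$ and put $S=O\cap X^k$. Let
$u_0,u_1\in\HH$, and let $K\subset O$ be a compact set outside which
$u_1-u_0$ is locally constant. The following lemma is the heart of the
proof.

\begin{lemma}\label{lemma;layers}
If $u_0=u_1$ on $S$, then $u_0\sim_Ou_1$.
\end{lemma}

\begin{proof}
Near each point of $S\setminus K$ we have $u_0=u_1$. If the compact set
$K_S=K\cap S$ is empty, apply $(\mathrm P_{k+1})$ to $O\setminus S$.
Otherwise choose an open set $N_0$ with $K_S\subset N_0\Subset O$. Put
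$L=\bar N_0$, and let $2m>0$ be a margin for $u_0$ and $u_1$. Let
$\delta_0\ge\delta_1\ge\cdots$ be numbers given by Lemma
\ref{lemma;control} for $L$, $m$ and $r=1/(j+1)$.

Read the index of $u_j$ modulo $2$. We construct functions $v_j\in\HH$,
starting from $v_0=u_0$, open neighbourhoods
$N_0\supset N_1\supset\cdots$ of $K_S$, and open sets $O_j$, such that
\begin{enumerate}
\item[(a)] $v_j=u_j$ on $N_j$ and near $S$, and $v_j$ has margin
$(1+2^{-j})m$;
\item[(b)] $v_{j+1}-v_j$ has compact support in $N_j$, and
$\abs{v_{j+1}-v_j}\le\delta_j/2$;
\item[(c)] $\supp(v_{j+2}-v_j)\subset O_j\Subset N_j\setminus S$;
\item[(d)] $N_{j+2}$ is disjoint from $O_j$, and for $j\ge1$ the set
$N_j$ lies within distance $1/j$ of $K_S$.
\end{enumerate}
Given $v_j$ and $N_j$, apply Lemma \ref{lemma;glue} to $v_j$ and
$u_{j+1}$ on $N_j$, with the compact set $K_S$. The result $v_{j+1}$
equals $u_{j+1}$ near $K_S$. It also equals $u_{j+1}$ near
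$S\setminus K$, because there $v_j=u_j=u_{j+1}$. If $j\ge1$, it follows
that $v_{j+1}=v_{j-1}$ near $S$, so we can choose $O_{j-1}$ as in (c).
Then choose $N_{j+1}$ so small that (a) and (d) hold.

Off $K_S$ the sequence $v_j$ is locally eventually constant, and on $X^k$
it is constant. So its limit $v$ is smooth on every stratum and defines
symplectic forms $\omega_v$. By (a), (b) and (d) we have
\begin{equation}\label{equation;layer}
v_j=u_j\quad\text{and}\quad v_{j+2}=v\qquad\text{on }O_j.
\end{equation}
Since $\abs{v_{j+2}-v_j}\le\delta_j$, Lemma \ref{lemma;control} gives an
isotopy $F^j$, compactly supported in $O_j$, that carries $\omega_{v_j}$
to $\omega_{v_{j+2}}$ and moves points by at most $1/(j+1)$.

By (d) the sets $O_j$ with $j$ even are pairwise disjoint, and they form
a locally finite family in $X\setminus K_S$. Define $F^{\mathrm{ev}}$ to
be $F^j$ on $O_j$ for $j$ even and the identity elsewhere. Each
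$\bar O_j$ misses $S$, so a point close to $K_S$ can lie in $O_j$ only
for large $j$, and is then moved very little. Hence $F^{\mathrm{ev}}$ and
its inverse are continuous at $K_S$ as well, and $F^{\mathrm{ev}}$ is an
isotopy supported in $L$. It fixes $X^k$ pointwise, and $v=v_0$ on $X^k$.
Off $K_S$ the function $v-v_0$ is the locally finite sum of the
$v_{j+2}-v_j$ with $j$ even. So by \eqref{equation;layer},
$F^{\mathrm{ev}}_1$ is an isomorphism from $\omega_{v_0}$ to $\omega_v$.

In the same way the $F^j$ with $j$ odd combine to an isotopy that carries
$\omega_{v_1}$ to $\omega_v$. Here we use that $v_1=u_1$ on $N_1$, which
contains all the odd $O_j$. Therefore $u_0=v_0\sim_Ov_1$. Finally,
$v_1-u_1$ vanishes near $S$, so it is locally constant outside a compact
subset of $O\setminus S$. By $(\mathrm P_{k+1})$ we have
$v_1\sim_Ou_1$.
\end{proof}

It remains to vary the potential along $S$. Extend the restriction of
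$u_1-u_0$ to $S$ to a smooth function $g$ on $O$. Let $\chi$ be a smooth
function, equal to $1$ near $K$, with compact support $K'\subset O$. Then
$$
f=\chi g+(1-\chi)(u_1-u_0)
$$
is smooth on $X$, and it equals $u_1-u_0$ on $S$ and outside $K'$.

For $t\in[0,1]$ put $u_t=(1-t)u_0+tu_1$. Fix $t$. By Lemma
\ref{lemma;smooth} there is $v\in\HH$, regular near $K'$, such that
$v-u_t$ has compact support in $O$ and vanishes on $S$. For small $s$ we
have $v+sf\in\HH$. If also $t+s\in[0,1]$, then $v+sf-u_{t+s}$ has compact
support in $O$ and vanishes on $S$. Hence
$$
u_t\sim_Ov\sim_Ov+sf\sim_Ou_{t+s}.
$$
The outer relations come from Lemma \ref{lemma;layers} and the middle one
from Lemma \ref{lemma;regular}. So the equivalence class of $u_t$ is
locally constant in $t$, and $u_0\sim_Ou_1$. This establishes
$(\mathrm P_k)$ and completes the proof of Proposition
\ref{proposition;local}.

\section{Comparison of quotients}\label{section;comparison}

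We return to symplectic quotients $X=Z/G$. Suppose first that $M$ is
compact and that $\omega$ is the curvature form of a $G$-equivariant
Hermitian holomorphic line bundle, with $\Phi$ the moment map determined
by the lifted action. Then $X$ is the GIT quotient of $M$
\cite{sjamaar;slices}. For suitable $k$, invariant sections
$s_0,\dots,s_N$ of the $k$th power of the bundle have no common zero on
$Z$ and define an embedding $X\subset\PP^N$. Fix any such embedding.

\begin{theorem}\label{theorem;projective}
The symplectic quotient $X$ with its reduced form is isomorphic to the
subvariety $X\subset\PP^N$ with the form $k^{-1}\omega\FS$, both being
stratified by orbit type. The isomorphism can be chosen isotopic to the
Kempf--Ness homeomorphism.
\end{theorem}

\begin{proof}
On $\{s_j\ne0\}$ the invariant function
$\rho_j=-k^{-1}\log\abs{s_j}^2$ is a potential for $\omega$. By Kostant's
formula for the lifted action, $i(\xi_M)d^c\rho_j$ is a constant multiple
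of $\Phi^\xi$. So Lemma \ref{lemma;reduced} applies to $\rho_j$. Let $u$
be the stratified function on $X$ induced by
$-k^{-1}\log\sum_i\abs{s_i}^2$. Then
$$
\bar\rho_j=k^{-1}\log\sum_i\abs{s_i/s_j}^2+u.
$$
Thus $u$ belongs to the set $\HH$ of the form $k^{-1}\omega\FS$, and the
reduced form is $k^{-1}\omega\FS+dd^cu$. Apply Theorem
\ref{theorem;moser}.
\end{proof}

\begin{example}
The space of equilateral hexagons in $\R^3$ up to rigid motions is the
symplectic quotient of $(\PP^1)^6$ by $\mathrm{SU}(2)$. It is therefore
isomorphic to the Segre cubic threefold in $\PP^4$ with a multiple of the
Fubini--Study form. The ten collinear hexagons go to the ten nodes.
\end{example}

Next let $V$ be a unitary $G$-module. Homogeneous generators
$p_1,\dots,p_N$ of the algebra of invariant complex polynomials identify
the symplectic quotient $X$ with the affine variety $p(V)\subset\C^N$.

\begin{theorem}\label{theorem;linear}
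The symplectic quotient of $V$ with its reduced form is isomorphic to
$p(V)\subset\C^N$ with the Euclidean form, both being stratified by orbit
type.
\end{theorem}

\begin{proof}
Lemma \ref{lemma;reduced} applies to $\rho(v)=\pi\abs{v}^2$. Since $p$ is
polynomial, $\bar\rho$ grows at least like a positive power of $\abs{z}$
on $p(V)$. Apply Theorem \ref{theorem;affine} to $\bar\rho$ and
$\pi\abs{z}^2$.
\end{proof}

\begin{example}
The phase space of $m$ particles in $\R^d$, reduced at total angular
momentum zero by $\mathrm O(d)$, is isomorphic to the variety of complex
symmetric $m\times m$ matrices of rank at most $d$ with the Euclidean
form.
\end{example}

\begin{corollary}
Let $X$ be the symplectic quotient of an arbitrary Hamiltonian
$G$-manifold. Every point of $X$ has a neighbourhood isomorphic to a
neighbourhood of the origin in a normal affine variety in $\C^N$ with the
Euclidean form.
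\end{corollary}

\begin{proof}
By the local normal form of \cite{sjamaar-lerman}, near the given point
$X$ is isomorphic to $V^H\times X_W$. Here $H$ is the stabilizer,
$V=V^H\oplus W$ is the symplectic slice with an invariant compatible
complex structure, and $X_W$ is the symplectic quotient of $W$ by $H$.
Apply Theorem \ref{theorem;linear} to $W$. The origin of $X_W$ is a
stratum, so it is preserved.
\end{proof}

Finally we compare quotients of different manifolds by different groups.

\begin{theorem}\label{theorem;kahler}
Let $(X,\omega)$ and $(X',\omega')$ be symplectic quotients of compact
K\"ahler manifolds by compact groups acting holomorphically. Let
$f\colon X\to X'$ be a biholomorphism that maps strata onto strata and
satisfies $f^*[\omega']=[\omega]$ in $H^2(X,\R)$. Then $f$ is isotopic to
an isomorphism. If $f$ does not respect the strata, the same holds for
any common refinement of the two stratifications.
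\end{theorem}

\begin{proof}
Identify $X'$ with $X$ by means of $f$. Both forms restrict to stratified
K\"ahler forms on any common refinement. Let $\rho_i$ and $\rho_i'$ be
their potentials on a common cover $\{U_i\}$.

A complex space with continuous strictly psh local potentials is K\"ahler
\cite{varouchas}, so $X$ has a resolution $p\colon\tilde X\to X$ with
$\tilde X$ a compact K\"ahler manifold. The currents
$dd^cp^*(\rho_i'-\rho_i)$ define a closed $(1,1)$-current on $\tilde X$
with class $p^*([\omega']-[\omega])=0$. By the
$\partial\bar\partial$-lemma it equals $dd^c\tilde u$ for a distribution
$\tilde u$.

The difference $\tilde u-p^*(\rho_i'-\rho_i)$ is pluriharmonic on
$p^{-1}(U_i)$. The fibres of $p$ are compact and connected, so it is
constant on them and descends to a continuous function $\sigma_i$ on
$U_i$. By the extension theorem both $\sigma_i$ and $-\sigma_i$ are psh.
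Hence $\sigma_i$ is pluriharmonic, and in particular smooth, on each
stratum. The functions $\rho_i'-\rho_i+\sigma_i$ thus define a global
stratified function $u$. Since $\rho_i+u=\rho_i'+\sigma_i$, we have
$u\in\HH$ and $\omega_u=\omega'$. Apply Theorem \ref{theorem;moser}.
\end{proof}

In these theorems one cannot require the isomorphism to preserve the
smooth functions or the de Rham complex of \cite{sjamaar;derham}.

\begin{example}\label{example;sharp}
Let $X_k$ be the quotient of $\PP^1$ by the group of rotations of order
$k\ge2$, scaled to have area $1$. As a stratified complex space $X_k$ is
$\PP^1$ with two marked points, so all the $X_k$ are isomorphic. The
completion of the algebra of smooth functions at a marked point is
$\R[[x,y,r]]/(x^2+y^2-r^k)$, and these algebras are pairwise
nonisomorphic.
\end{example}

\section{Addendum}\label{section;addendum}

Theorem \ref{theorem;moser} makes no reference to a finite-dimensional
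group action, and we record two further uses of it.

Let $X$ be the moduli space of flat $\mathrm{SU}(r)$-connections on a
compact Riemann surface of genus at least $2$, stratified by orbit type.
By \cite{narasimhan-seshadri} it is the normal projective variety of
semistable bundles with trivial determinant. It carries the ample theta
bundle $\Theta$ \cite{drezet-narasimhan}. Normalize the Atiyah--Bott form
so that it represents $c_1(\Theta)$, and let sections $s_j$ of $\Theta^k$
embed $X$ in $\PP^N$. Then \emph{$X$ with the Atiyah--Bott form is
isomorphic to $X\subset\PP^N$ with the form $k^{-1}\omega\FS$}.

To see this, let $M$ be the open set of semistable connections of Sobolev
class $L^2_2$, with the $L^2$ K\"ahler form, and let $q\colon M\to X$ be
the holomorphic quotient map. The bundle $q^*\Theta$ has a
gauge-invariant metric whose curvature is the K\"ahler form
\cite{quillen}, and the associated moment map is the curvature of the
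connection. Facts (2) and (3) of Section \ref{section;review} hold by the
slice theorem, with $E_A$ a space of $A$-harmonic $1$-forms. In the proof
of Lemma \ref{lemma;reduced} the inequality
$dd^c\abs{h\circ q}^2\le C\omega$ is needed only on the spaces $E_A$, for
flat $A$ near a given one. It holds there because elliptic estimates make
the $L^2$ and $L^2_2$ norms uniformly equivalent on those spaces. The
proof of Theorem \ref{theorem;projective} now applies to the sections
$q^*s_j$ without change.

Next let $X$ be a projective variety with isolated log terminal
singularities and a singular K\"ahler--Einstein metric, smooth on the
regular locus. Its local potentials are continuous \cite{ggz}, and it
dominates a smooth K\"ahler form \cite{cchstt}. Stratify $X$ by its
singular points and the regular locus. By Theorem \ref{theorem;moser} the
K\"ahler--Einstein form is isomorphic to any smooth K\"ahler form from
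which it differs by $dd^c$ of a function.

\appendix

\section{Rugose vector fields}\label{section;rugose}

Let $W_t$, $0\le t\le1$, be a vector field on a stratified space $X$ that
is tangent to the strata and smooth in $(x,t)$ on each of them. Following
\cite{verdier}, we call it \emph{rugose} if in a chart around any point
$y_0$ of a stratum $T$ there is a constant $C$ such that
\begin{equation}\label{equation;rugose}
\abs{W_t(x)-W_t(y)}\le C\abs{x-y}
\end{equation}
for all $t$, and all $x\in X$ and $y\in T$ near $y_0$. This condition is
independent of the chart and is preserved under finite sums.

\begin{lemma}[Verdier]\label{lemma;flow}
A compactly supported rugose vector field generates an isotopy whose
restriction to each stratum is a smooth flow.
\end{lemma}

\begin{proof}
The field is bounded. So an integral curve $x(t)$ in a stratum that
ceases to exist at time $t_1$ converges to a point $y_0$ of another
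stratum. Let $y(t)$ be the integral curve in that stratum with
$y(t_1)=y_0$. Then \eqref{equation;rugose} and Gronwall's inequality give
$x(t)=y(t)$ for $t$ near $t_1$, which is absurd. Hence the flow exists
for all $t$. The same inequality, applied in finitely many charts along a
trajectory, shows that the flow and the reversed flow are continuous.
\end{proof}

The next lemma corrects a smooth Moser field by Hamiltonian fields so as
to make it tangent to the strata. Let $X$ be embedded as a closed subset
of an open set $\Omega$ in a Euclidean space, in such a way that
\eqref{equation;w} holds. Let $\sigma_t$ be a smooth family of symplectic
forms on $\Omega$. Assume that the strata are symplectic, and that the
$\sigma_t$-orthogonal projections onto their tangent spaces are uniformly
bounded over compact subsets of $\Omega$.

\begin{lemma}\label{lemma;correct}
For every compactly supported smooth $1$-form $\beta$ on $\Omega$ there
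is a compactly supported rugose vector field $W_t$ on $X$ such that the
pullback of $i(W_t)\sigma_t+\beta$ to each stratum is closed.
\end{lemma}

\begin{proof}
We construct compactly supported time-dependent fields $W^k$ on $\Omega$,
for $-1\le k\le n$, such that
\begin{enumerate}
\item[(a)] on $\Omega\setminus X^{k-1}$ the field $W^k$ is smooth and
$i(W^k)\sigma_t+\beta$ is closed;
\item[(b)] along each stratum $T\subset X^k$ the field $W^k$ is smooth
and tangent to $T$, and $i(W^k)\sigma_t+\beta$ pulls back to a closed
form on $T$;
\item[(c)] for these strata \eqref{equation;rugose} holds for all
$x\in\Omega$ near $y_0$.
\end{enumerate}
The restriction of $W^n$ to $X$ is then the required field. Define
$W^{-1}$ by $i(W^{-1})\sigma_t=-\beta$.

Given $W=W^{k-1}$, consider the closed submanifold
$S=X^k\setminus X^{k-1}$ of $\Omega\setminus X^{k-1}$. Along $S$ let
$\nu_t$ be the component of $W_t$ that is $\sigma_t$-orthogonal to $S$,
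and put $\alpha_t=i(\nu_t)\sigma_t$. This covector annihilates $TS$, and
$\abs{\alpha_t(x)}\le C\dist(W_t(x),T_xS)$. Let $y_0$ lie in a stratum
$T\subset X^{k-1}$. Combining (b) and (c) for $W$ with
\eqref{equation;w}, we find
\begin{equation}\label{equation;normal}
\abs{\alpha_t(x)}\le C\abs{x-y}
\qquad\text{for $x\in S$ and $y\in T$ near $y_0$.}
\end{equation}

Let $p$ be the nearest point projection on a tubular neighbourhood of
$S$. Let $\lambda_1,\lambda_2,\dots$ be a locally finite partition of
unity on $S$ with compact supports. Let $\chi$ be a smooth function equal
to $1$ near $0$ and supported in $(-1,1)$. For small $\varepsilon_i>0$
put
$$
h_{i,t}(z)=\chi\bigl(\abs{z-pz}/\varepsilon_i\bigr)\,
\lambda_i(pz)\,\bigl\langle\alpha_t(pz),z-pz\bigr\rangle.
$$
Then $dh_{i,t}=\lambda_i\alpha_t$ along $S$, and
$$
\abs{dh_{i,t}(z)}\le C_0\lambda_i(pz)\abs{\alpha_t(pz)}+C_i\varepsilon_i,
$$
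where $C_0$ depends only on $\chi$, and $C_i$ is independent of
$\varepsilon_i$ and $t$. Choose $\varepsilon_i\to0$ with
$$
(1+C_i)\varepsilon_i\le2^{-i}\dist(\supp\lambda_i,X^{k-1}),
$$
and so small that all the $h_{i,t}$ vanish outside one compact subset of
$\Omega$. The sum $h_t=\sum_ih_{i,t}$ is locally finite on
$\Omega\setminus X^{k-1}$, and $dh_t=\alpha_t$ along $S$. On its support
we have
$$
\abs{z-pz}\le\tfrac12\dist(pz,X^{k-1}),\qquad
\abs{dh_t(z)}\le C_0\abs{\alpha_t(pz)}+\dist(pz,X^{k-1}).
$$
The first inequality gives $\abs{pz-y}\le2\abs{z-y}$ for all
$y\in X^{k-1}$. By \eqref{equation;normal} the second one then gives
\begin{equation}\label{equation;small}
\abs{dh_t(z)}\le C\abs{z-y}
\qquad\text{for $z\in\Omega\setminus X^{k-1}$ and $y\in T$ near $y_0$.}
\end{equation}

Define $Y_t$ by $i(Y_t)\sigma_t=dh_t$ off $X^{k-1}$ and by $Y_t=0$ on
$X^{k-1}$, and put $W^k=W-Y$. Along $S$ we have $Y_t=\nu_t$, so $W^k$ is
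tangent to $S$. Properties (a) and (b) follow. Property (c) holds along
$S$ by smoothness and along $X^{k-1}$ by \eqref{equation;small}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma;regular}]
Put $\omega_t=\omega_{v+tf}$ and $\beta=d^cf$, so that
$\dot\omega_t=d\beta$. By a partition of unity write
$\beta=\sum_l\beta_l$, where each of the finitely many $\beta_l$ has
compact support in the domain of a chart contained in $O$ on which $v$ is
regular.

In such a chart $\omega_t$ extends to a smooth family of closed forms on
an open set $\Omega_0\subset\C^N$. Regard $X$ as lying in the zero
section of $\Omega=T^*\Omega_0$. Let $\sigma_t$ be the canonical form
plus the pullback of the extension of $\omega_t$. This is a symplectic
form, and it restricts to $\omega_t$ on the strata. Because $v$ and $v+f$
have a positive margin, over a compact set we have
$\omega_t(\xi,J\xi)\ge c\abs{\xi}^2$ for all vectors $\xi$ tangent to the
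strata, with $c>0$. So the $\sigma_t$-orthogonal projections are
uniformly bounded, and Lemma \ref{lemma;correct} applies to a compactly
supported extension of $\beta_l$.

The sum $W_t$ of the resulting fields is rugose and has compact support
in $O$, and $i(W_t)\omega_t+\beta$ is closed on each stratum. By Lemma
\ref{lemma;flow} it generates an isotopy $F_t$. On each stratum
$$
\frac{d}{dt}F_t^*\omega_t=F_t^*d\bigl(i(W_t)\omega_t+\beta\bigr)=0,
$$
and hence $F_1^*\omega_{v+f}=\omega_v$.
\end{proof}

\end{document}
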